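# A short proof of the Feynman–Kac formula for the two-dimensional many-body delta-Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-T. Chen represented the semigroup of the two-dimensional $N$-body delta-Bose gas as an expectation under his stochastic many-$\delta$ motion. We give a short proof for all $N\ge2$ and all positive coupling constants and weights. We cut the path at deterministic times between its episodes of contact, and observe that two measures then agree on a $\pi$-system. The argument also identifies the integrand of each diagram as the weighted joint density of the first and last contact times of the episodes.

## 1. Introduction

**Known results.** The semigroup $Q_t$ of the two-dimensional $N$-body delta-Bose gas is given by an explicit series of diagrams. For $N=2$ the series goes back to the resolvent formula of [1]. For more particles it is due to Caravenna, Sun and Zygouras [3] ($N=3$), Gu, Quastel and Tsai [10], and Chen [4].

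Building on Donati-Martin and Yor [9], Chen [5, 6, 7] constructed a diffusion in which the particles do meet, and he represented $Q_t$ by a Feynman–Kac-type formula for it. The case $N=2$ is proved in [5], once by excursion theory and once by approximation with Bessel processes of dimension below two. The general formula is the main theorem of [8], restated as Theorem 1 below.

The proof in [8] is the only one for $N\ge3$ known to me. It has three parts.

1. Local-time identities from [6] turn each diagram into an iterated expectation over several one-$\delta$ motions (§2.1 there).
2. The exit law at the first contact of a new pair is computed by a dyadic approximation with error estimates (§2.3 there). This is the main difficulty, since the change of measure that defines the process breaks down at that time.
3. A backward induction converts the iterated expectation into a single one (§2.2 there).

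**What is new.** The proof below needs none of these steps. Its many-body part, Section 4, uses the Markov property at fixed times, the Chapman–Kolmogorov equation and the uniqueness theorem for measures. We also prove the two-body formula instead of quoting it. The conclusion, Theorem 2, is stronger than that of [8]: it identifies each diagram before its time variables are integrated out.

From [5, 6, 7] we take only the existence and the defining properties of the processes in the statement. They are listed in Section 2.2, and all are also inputs to [8]. No result proved in [8] is used.

## 2. Definitions and statements

### 2.1. The series

Fix $N\ge2$. The letters $i,j$ denote pairs $\{n<n'\}\subset\{1,\dots,N\}$, and each pair has parameters $\beta_i,w_i>0$. For $z\in\mathbb C^N$ and $i=\{n<n'\}$, put
$$
z^i=\frac{z_{n'}-z_n}{\sqrt2},\qquad H_i=\{z:z^i=0\},\qquad O=\mathbb C^N\setminus\bigcup_iH_i .
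$$
The pair $i$ is *in contact* at $z$ if $z\in H_i$. Let $\Pi_i$ be the orthogonal projection onto $H_i$. Then $z\mapsto(z^i,\Pi_iz)$ is an isometry from $\mathbb C^N$ onto $\mathbb C\times H_i$.

Let $P_t$ and $P_t^{H_i}$ be the semigroups of standard Brownian motion in $\mathbb C^N$ and in $H_i$. On $\mathbb C$, put
$$
p_t(x)=\frac{e^{-|x|^2/2t}}{2\pi t},\qquad G_q(x)=\int_0^\infty e^{-qt}p_t(x)\,dt=\frac1\pi K_0(\sqrt{2q}\,|x|),
$$
where $K_0$ is the Macdonald function. Thus $G_q(0)=\infty$, and we use $1/\infty=0$. Define
$$
\kappa_\beta(r)=2\pi\int_0^\infty\frac{\beta^a r^{a-1}}{\Gamma(a)}\,da,
\qquad\text{so that}\qquad
\int_0^\infty e^{-qr}\kappa_\beta(r)\,dr=\frac{2\pi}{\log(q/\beta)}\quad(q>\beta).
\tag{1}
$$
In particular, $\kappa_\beta$ is integrable on bounded intervals.

The building block of the series is the positive operator
$$
V^i_{s,r}f(z)=p_s(z^i)\,\kappa_{\beta_i}(r)\,P^{H_i}_{s+r}(f|_{H_i})(\Pi_iz),\qquad s,r>0 .
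$$
The Chapman–Kolmogorov equation in the two factors of $\mathbb C\times H_i$ gives
$$
P_aV^i_{s,r}=V^i_{a+s,r}.
\tag{2}
$$

A *word* is a sequence $\mathbf i=(i_1,\dots,i_m)$ of pairs with $m\ge1$ and $i_k\ne i_{k+1}$. Given $t>0$, $z\in O$ and $f\ge0$, put
$$
\Sigma_m=\{0<s_1\le u_1<s_2\le u_2<\dots<s_m\le u_m<t\}.
$$
Outside the null set where some $s_k=u_k$, define
$$
I_{\mathbf i}(s,u)=V^{i_1}_{s_1,\,u_1-s_1}V^{i_2}_{s_2-u_1,\,u_2-s_2}\cdots V^{i_m}_{s_m-u_{m-1},\,u_m-s_m}P_{t-u_m}f(z).
$$
The series is
$$
Q_tf(z)=P_tf(z)+\sum_{\mathbf i}\int_{\Sigma_m}I_{\mathbf i}(s,u)\,ds\,du .
\tag{3}
$$

This is the series of [8, (1.4) and Definition 2.1] in orthonormal coordinates. A block there consists of free motion for time $s$ to a point $y\in H_i$, a factor $\mathfrak s^{\beta_i}(r)=2\kappa_{\beta_i}(r)$, and heat flow in $H_i$ for time $r$. The point $y$ is integrated against half the Euclidean measure of $H_i$, because the orthonormal coordinate is $\sqrt2$ times the common position of the pair. The free kernel from $z$ to $y$ is $p_s(z^i)$ times the heat kernel of $H_i$ from $\Pi_iz$ to $y$. So the block equals $V^i_{s,r}$.

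### 2.2. The processes

**The relative motion** ([5, §2], [6, §1.2], [9]). For $\beta>0$, this is a continuous strong Markov process $X$ in $\mathbb C$ with infinite lifetime, which spends zero Lebesgue time at $0$. Until its hitting time $T$ of $0$, it is the Doob transform of planar Brownian motion by $G_\beta$. That is, for $x\neq0$ and every functional $\Phi\ge0$ of the path on $[0,t]$,
$$
\mathrm E_x[\Phi;\,t<T]=\mathrm E^{\rm BM}_x\Big[\Phi\,e^{-\beta t}\frac{G_\beta(X_t)}{G_\beta(x)}\Big].
\tag{4}
$$

**The one-$\delta$ motion** ([6, §1.3]). Under $\mathbb P^i_z$ the process $Z$ starts at $z\in\mathbb C^N$, the coordinate $Z^i$ is the relative motion with $\beta=\beta_i$, and $\Pi_iZ$ is an independent Brownian motion in $H_i$. Let $L^i$ be the local time of $Z^i$ at $0$, normalized as in [8].

**The many-$\delta$ motion** ([7, Theorem 3.1, Propositions 3.11 and 3.15]). Put
$$
g_i(z)=K_0(\sqrt{2\beta_i}\,|z^i|),\qquad h=\sum_iw_ig_i,\qquad \rho_i=\frac{w_ig_i}{h},
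$$
with $\rho_i=1$ on $H_i$. Define
$$
A_t=\sum_i\sum_{j\ne i}\frac{2w_j}{w_i}\int_0^tg_j(Z_r)\,dL^i_r+\int_0^t\sum_j\beta_j\rho_j(Z_r)\,dr .
$$
Let $A^i_t$ be the same expression with the integrals against all local times other than $L^i$ omitted. Let $T_i$ be the hitting time of $H_i$, and let $\sigma_i=\min_{j\ne i}T_j$.

The many-$\delta$ motion $(Z,\mathbb P_z)$ is a Markov process that is continuous before its lifetime $\zeta$. It is constructed with the following two properties.

**(D1) Episodes.** Let $S_1$ be the first time of any contact. Inductively, at each finite $S_k$ exactly one pair $J_k$ is in contact, and $S_{k+1}$ is the first later contact time of a pair other than $J_k$. The lifetime is $\zeta=\lim_kS_k$. (In [8], $S_k=T_0^k$ and $\zeta=T_\partial$.)

**(D2) Local change of measure.** For $z\in O$, every pair $i$, and every functional $\Phi\ge0$ of the path on $[0,\ell]$,
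$$
\mathbb E_z[\Phi;\,\ell<\sigma_i]=\mathbb E^i_z[\Phi R^i_\ell],
\qquad
R^i_\ell=\frac{\rho_i(Z_0)}{\rho_i(Z_\ell)}\,e^{\beta_i\ell-A^i_\ell}.
\tag{5}
$$

Under $\mathbb P_z$, the local time $L^i$ is a continuous additive functional on $[0,\zeta)$ that increases only when $Z\in H_i$. Its normalization is inherited from $\mathbb P^i$ through the change of measure, as in [8, Remark 2.5]. So $A$ is an additive functional.

For $N=2$ there is a single pair, and $\mathbb P_z=\mathbb P_z^i$. Both properties then hold trivially, with $A_t=\beta_it$, $R^i=1$ and $\sigma_i=S_2=\zeta=\infty$.

### 2.3. The theorems

Define the weight
$$
M_t=e^{A_t}\,\frac{h(Z_0)}{h(Z_t)}\quad\text{if }t<\zeta\text{ and }Z_t\in O,\qquad M_t=0\quad\text{otherwise}.
$$
Since $h=\infty$ off $O$, this agrees with the convention $1/\infty=0$.

**Theorem 1** (Chen [8, Theorem 1.1]). *For all $N\ge2$, $\beta_i,w_i>0$, $t>0$, $z\in O$ and bounded Borel $f\ge0$,*
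$$
Q_tf(z)=\mathbb E_z[M_tf(Z_t);\,t<\zeta].
$$

For a word $\mathbf i$ of length $m$, let
$$
\Omega_{\mathbf i}=\{S_m\le t<S_{m+1},\ J_1=i_1,\dots,J_m=i_m\}.
$$
On this event, let $U_k$ be the last time in $[S_k,S_{k+1}\wedge t]$ at which $i_k$ is in contact. Write $(S,U)=(S_1,U_1,\dots,S_m,U_m)$.

By continuity, $Z_{U_k}\in H_{i_k}$. Hence (D1) gives $U_k<S_{k+1}$ for $k<m$, and $U_m<t$ whenever $Z_t\in O$. Therefore
$$
(S,U)\in\Sigma_m\quad\text{on }\Omega_{\mathbf i}\cap\{M_t\neq0\}.
\tag{6}
$$

**Theorem 2.** *Under the same hypotheses, $\mathbb E_z[M_tf(Z_t);\,t<S_1]=P_tf(z)$. Moreover, for every word $\mathbf i$ of length $m$ and every Borel set $B\subset\Sigma_m$,*
$$
\mathbb E_z\big[M_tf(Z_t);\ \Omega_{\mathbf i},\ (S,U)\in B\big]=\int_BI_{\mathbf i}(s,u)\,ds\,du .
\tag{7}
$$

Theorem 2 implies Theorem 1. Indeed, by (D1) the event $\{t<\zeta\}$ is the disjoint union of $\{t<S_1\}$ and the events $\Omega_{\mathbf i}$. Take $B=\Sigma_m$, use (6), and sum over all words to obtain (3).

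## 3. One pair

**Lemma 3.** *For the relative motion, $x\ne0$, $t>0$ and Borel $f\ge0$ on $\mathbb C$,*
$$
\mathrm E_x\Big[e^{\beta t}\frac{G_\beta(x)}{G_\beta(X_t)}f(X_t);\,T\le t\Big]
=\iint_{0<s<u<t}p_s(x)\,\kappa_\beta(u-s)\,(p_{t-u}*f)(0)\,ds\,du .
\tag{8}
$$

*Proof.* Both sides integrate $f$ against a measure with no mass at $0$. So it suffices to take $0\le f\in C_c(\mathbb C\setminus\{0\})$ with $f\not\equiv0$. Fix $q>\beta$, and put
$$
\lambda=q-\beta,\qquad\varphi=f/G_\beta,\qquad v(y)=\mathrm E_y\int_0^\infty e^{-\lambda t}\varphi(X_t)\,dt .
$$

*Away from the origin.* The semigroup property of $p_r$ and Frullani's integral give
$$
\lambda\,(G_q*G_\beta)(y)=\int_0^\infty(e^{-\beta r}-e^{-qr})p_r(y)\,dr=
\begin{cases}G_\beta(y)-G_q(y),&y\ne0,\\[2pt] \frac1{2\pi}\log(q/\beta),&y=0.\end{cases}
\tag{9}
$$
By (4), for $y\neq0$ and Borel $\psi\ge0$,
$$
G_\beta(y)\,\mathrm E_y\int_0^Te^{-\lambda t}\psi(X_t)\,dt=G_q*(G_\beta\psi)(y).
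$$
Taking $\psi=1$ and using (9), we get $\mathrm E_ye^{-\lambda T}=G_q(y)/G_\beta(y)$. Taking $\psi=\varphi$ and using the strong Markov property at $T$, we get
$$
G_\beta(y)v(y)=(G_q*f)(y)+G_q(y)v(0),\qquad y\ne0 .
\tag{10}
$$

*At the origin.* Let $\tau_\varepsilon$ be the hitting time of the circle $|y|=\varepsilon$, and let $\alpha_\varepsilon=\mathrm E_0e^{-\lambda\tau_\varepsilon}\le1$. For small $\varepsilon$ the function $\varphi$ vanishes inside this circle, so $v(0)=\mathrm E_0[e^{-\lambda\tau_\varepsilon}v(X_{\tau_\varepsilon})]$. Insert (10). Since $G_q*f$ is continuous and $G_\beta(\varepsilon)>G_q(\varepsilon)$, we obtain
$$
v(0)=\frac{\alpha_\varepsilon}{G_\beta(\varepsilon)-\alpha_\varepsilon G_q(\varepsilon)}\,\big((G_q*f)(0)+o(1)\big),\qquad\varepsilon\to0 .
$$
The fraction does not depend on $f$, so neither does its limit $c=v(0)/(G_q*f)(0)$. Thus
$$
\mathrm E_0\int_0^\infty e^{-\lambda t}\varphi(X_t)\,dt=c\int_{\mathbb C}G_qG_\beta\,\varphi
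\qquad\text{for all }0\le\varphi\in C_c(\mathbb C\setminus\{0\}).
$$
Let $\varphi$ increase to $1$ on $\mathbb C\setminus\{0\}$. Since $X$ has infinite lifetime and spends no time at $0$, the left side tends to $1/\lambda$. By (9), $c=2\pi/\log(q/\beta)$.

*Inversion.* The Laplace transform at $q$ of the left side of (8) is therefore
$$
G_\beta(x)\,\mathrm E_x[e^{-\lambda T}]\,v(0)=G_q(x)\,\frac{2\pi}{\log(q/\beta)}\,(G_q*f)(0).
$$
By (1), this is also the Laplace transform of the convolution on the right side.

The left side of (8) is continuous in $t$, because $t\mapsto\varphi(X_t)1_{\{T\le t\}}$ is bounded and continuous. So is the right side, which convolves a locally integrable function with the continuous function $s\mapsto p_s(x)$, vanishing at $s=0$. Uniqueness of Laplace transforms gives (8). ∎

Write the diagram with a single episode as
$$
D^i_\ell=\iint_{0<s<u<\ell}V^i_{s,\,u-s}P_{\ell-u}\,ds\,du .
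\tag{11}
$$

**Lemma 4.** *For $z\in O$, $\ell>0$, every pair $i$ and Borel $f\ge0$ on $\mathbb C^N$,*
$$
\begin{aligned}
\mathbb E_z[M_\ell f(Z_\ell);\ \text{no pair has a contact in }[0,\ell]]&=P_\ell f(z),\\
\mathbb E_z[M_\ell f(Z_\ell);\ \text{the pair } i\text{, and no other, has a contact in }[0,\ell]]&=D^i_\ell f(z).
\end{aligned}
$$

*Proof.* The two events are $\Gamma\cap\{\ell<\sigma_i\}$, with $\Gamma=\{\ell<T_i\}$ and $\Gamma=\{T_i\le\ell\}$ respectively. Note that $\sigma_i\le S_2\le\zeta$. On $\{\ell<\sigma_i\}$ the other local times vanish, so $A_\ell=A^i_\ell$. When we apply (5), the factors involving $A^i$ and $h$ cancel:
$$
\mathbb E_z[M_\ell f(Z_\ell);\ \Gamma,\ \ell<\sigma_i]
=\mathbb E^i_z\Big[e^{\beta_i\ell}\frac{g_i(z)}{g_i(Z_\ell)}f(Z_\ell);\ \Gamma\Big].
\tag{12}
$$

The cancellation requires that $A^i_\ell$ and $g_j(Z_\ell)$, $j\ne i$, be finite $\mathbb P^i_z$-almost surely. To check this, put $Y=(\Pi_iZ)^j$. Since $H_i\not\subset H_j$, this is a planar Brownian motion of nonzero speed, independent of $Z^i$. The difference $Z^j-Y$ is a constant multiple of $Z^i$, so $Z^j_\ell$ has a density and $g_j(Z_\ell)<\infty$. The measure $dL^i$ on $[0,\ell]$ is carried by a compact subset of $(0,\ell]$ on which $Z^j=Y$. As $Y$ does not vanish at positive times, $g_j(Z)$ is bounded on that set. Hence $A^i_\ell<\infty$.

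Now write $f=f(x,y)$ in the coordinates $\mathbb C\times H_i$, and condition on the independent Brownian motion $\Pi_iZ$ in (12). For the first event, (4) gives $P_\ell f(z)$. For the second, Lemma 3 gives
$$
\iint_{0<s<u<\ell}p_s(z^i)\,\kappa_{\beta_i}(u-s)\int_{\mathbb C}p_{\ell-u}(x)\,P^{H_i}_\ell[f(x,\cdot)](\Pi_iz)\,dx\,ds\,du .
$$
This is $D^i_\ell f(z)$, because $P^{H_i}_\ell=P^{H_i}_uP^{H_i}_{\ell-u}$. ∎

## 4. Proof of Theorem 2

The first assertion is the first identity of Lemma 4. For the second, fix $\mathbf i$, and let $\mu(B)$ and $\nu(B)$ be the left and right sides of (7). Both are measures on $\Sigma_m$. We compare them on the *boxes*
$$
B=\{(s,u):\ a_k<s_k\le u_k<b_k\ \text{ for }1\le k\le m\},
$$
where
$$
0=b_0<a_1<b_1<\dots<a_m<b_m<a_{m+1}=t .
$$

**Step 1: the value of $\mu$ on a box.** Since consecutive letters of $\mathbf i$ differ, the event $\Omega_{\mathbf i}\cap\{(S,U)\in B\}$ says exactly that $t<\zeta$ and:

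- no pair has a contact in $[b_k,a_{k+1}]$, for $0\le k\le m$;
- the pair $i_k$, and no other, has a contact in $[a_k,b_k]$, for $1\le k\le m$.

On this event $Z$ lies in $O$ at all the times $a_k,b_k$. Since $A$ is additive and the ratios of $h$ telescope, $M_t$ is the product of the weights $M$ of the $2m+1$ pieces of the path. Apply the Markov property at the fixed times $b_m,a_m,\dots,b_1,a_1$, and Lemma 4 to each piece. This gives
$$
\mu(B)=P_{a_1}D^{i_1}_{b_1-a_1}P_{a_2-b_1}D^{i_2}_{b_2-a_2}\cdots D^{i_m}_{b_m-a_m}P_{t-b_m}f(z).
\tag{13}
$$
This number is finite. Indeed, $f$ is bounded, and for $a>0$, (2) and (11) give
$$
P_aD^i_\ell1\le\frac{\ell}{2\pi a}\int_0^\ell\kappa_{\beta_i}(r)\,dr<\infty .
$$

**Step 2: it equals $\nu(B)$.** In (13), substitute
$$
D^{i_k}_{b_k-a_k}=\iint_{a_k<s_k<u_k<b_k}V^{i_k}_{s_k-a_k,\,u_k-s_k}P_{b_k-u_k}\,ds_k\,du_k .
$$
With $u_0=0$, identity (2) absorbs the free pieces into the blocks:
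$$
P_{b_{k-1}-u_{k-1}}P_{a_k-b_{k-1}}V^{i_k}_{s_k-a_k,\,u_k-s_k}=V^{i_k}_{s_k-u_{k-1},\,u_k-s_k}.
$$
Also $P_{b_m-u_m}P_{t-b_m}=P_{t-u_m}$. The integrand is therefore $I_{\mathbf i}(s,u)$, and Tonelli's theorem gives $\mu(B)=\nu(B)$.

**Step 3: boxes determine the measures.** The intersection of two boxes is a box or is empty. The countably many boxes with rational $a_k,b_k$ ($1\le k\le m$) cover $\Sigma_m$, because the inequalities $0<s_1$, $u_k<s_{k+1}$ and $u_m<t$ are strict.

The boxes also generate the Borel $\sigma$-field of $\Sigma_m$. Indeed, $\{s_k>c\}$ is the union of the rational boxes with $a_k>c$, and $\{u_k<c\}$ is the union of those with $b_k<c$.

Two measures are equal if they agree on a generating $\pi$-system that contains a countable cover by sets of finite measure [2, Theorem 10.3]. Hence $\mu=\nu$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Remarks

These remarks are not needed for the proof.

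**The starting point in (D2).** The construction in [7] builds a path from $z\in O$ in stages. The first stage ends at $S_1$, which is finite almost surely, and its law is
$$
\mathbb E_z[\Phi;\,J_1=i]=\mathbb E^i_z[\Phi R^i_{T_i}]
\tag{14}
$$
for functionals $\Phi\ge0$ of the stopped path. The next stage is defined by (5), started from a point of $H_i$.

Formula (5) for $z\in O$ only combines these two stages. On $\{T_i\le\ell\}$ it multiplies their densities, by the strong Markov property at $T_i$. On the complement, (14) and the Markov property give, for $\Phi$ as in (5),
$$
\mathbb E_z[\Phi;\,\ell<S_1,\,J_1=j]=\mathbb E^j_z\big[\Phi R^j_\ell\,\mathbb P_{Z_\ell}(J_1=j);\,\ell<T_j\big].
$$
By (4), the measure $R^j_\ell1_{\{\ell<T_j\}}\,d\mathbb P^j_z$ on paths up to time $\ell$ does not depend on $j$. Summing over $j$ gives the remaining part of (5).

**The termwise formulas of [8, Theorem 2.3].** Part (2°) of that theorem is (7) with $B=\Sigma_m$. For part (1°), the Markov property at $t$ and the first assertion of Theorem 2 give
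$$
\mathbb E_z[M_tf(Z_t);\,t<S_1,\,J_1=i]=P_t(f\chi_i)(z),\qquad \chi_i(y)=\mathbb P_y(J_1=i).
$$
By (14), $\chi_i(y)=\mathbb E^i_y[R^i_{T_i}]$, which yields the formula stated there.

**Sources of the ideas.** Lemma 3 is Chen's two-body formula [5]. Determining the resolvent at a single point from the killed process and conservation of mass is a classical method; see, for example, [11]. Locating an excursion interval by a fixed time inside it is also classical. The contact-free gap before $S_{k+1}$ is used in [8, §2.3], to pass to the limit in the dyadic approximation. Here we use all the gaps at once and compare measures on boxes, so the exit law never has to be computed.
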